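\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title[Martingale inequalities and hyperbolic polynomials]{Martingale inequalities in the symmetric spaces of a hyperbolic polynomial}
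\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Burkholder's inequalities, known in symmetric spaces of operators, hold for the eigenvalues of an arbitrary hyperbolic polynomial. More precisely, let $E$ be a symmetric function space with nontrivial Boyd indices. In the space built from $E$ and the polynomial, martingale transforms are bounded and every martingale is equivalent to its decoupled version, with constants depending only on $E$. When the indices exceed $2$, we obtain the two-sided inequality with a conditioned square function and a diagonal term. We also prove that passing from a symmetric norm to the corresponding norm on eigenvalues increases the norm of the Hilbert transform by at most an absolute factor. This carries the UMD theorem of Huang and Sukochev from matrices to all hyperbolic polynomials, and gives an estimate of optimal form for unitary ideals.
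\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Burkholder (see \cite{Bu}) describe the size of a scalar martingale $f=(f_n)$ with $f_0=0$. The first says that the differences $df_n$ are unconditional in $L_p$ for $1<p<\infty$. The second says that for $2\le p<\infty$,
\begin{equation}\label{classical}
\|f\|_p\simeq_p\Big\|\Big(\sum_n\E\big[|df_n|^2\,\big|\,\F_{n-1}\big]\Big)^{1/2}\Big\|_p+\Big(\sum_n\|df_n\|_p^p\Big)^{1/p}.
\end{equation}

Both theorems have noncommutative versions. Bourgain \cite{Bo2} and Berkson, Gillespie and Muhly \cite{BGM} proved that the Schatten classes $S_p$, $1<p<\infty$, have the unconditional martingale difference (UMD) property. Pisier and Xu \cite{PX} treated filtrations of von Neumann algebras, Randrianantoanina \cite{Ra} obtained the weak type $(1,1)$ estimate, and Junge and Xu \cite{JX} extended \eqref{classical}. For a symmetric function space $E$ with Boyd indices $2<p_E\le q_E<\infty$ and a semifinite algebra $\M$, Dirksen \cite{Di} proved that
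\begin{equation}\label{nc}
\|x\|_{E(\M)}\simeq_E\max\big\{\|s_c(x)\|_{E(\M)},\ \|s_r(x)\|_{E(\M)},\ \|(dx_n)\|_{E(\M\overline\otimes\ell_\infty)}\big\},
\end{equation}
where $s_c$ and $s_r$ are the column and row conditioned square functions. Randrianantoanina and Wu \cite{RW} established the dual formula, an infimum over decompositions, for $1<p_E\le q_E<2$. Refinements may be found in \cite{RWX,JSWZ,JOWZ}. Recently Huang and Sukochev \cite{HS} settled a long-standing problem by showing that $E(\M)$ is UMD whenever $E$ is.

For Hermitian matrices, the norms in these theorems depend only on the roots of the characteristic polynomial. The proofs use much more: products of operators, spectral projections, duality and interpolation. One may ask whether the inequalities need an operator algebra at all, or only the reality of the roots. The setting for this question is G\aa rding's theory \cite{Ga}. A homogeneous polynomial $h$ of degree $d$ on a real vector space $V$ is \emph{hyperbolic} with respect to $e\in V$ if $h(e)=1$ and, for every $x\in V$, the roots $\lambda_1(x),\dots,\lambda_d(x)$ of $t\mapsto h(te-x)$ are real. Symmetric norms of these roots are convex \cite{BGLS}. But $V$ has no product and no functional calculus, and the theory does not reduce to that of matrices. Br\"and\'en \cite{Br} found a hyperbolic polynomial no power of which is a definite determinant, and a hyperbolicity cone that is not a section of a cone of positive matrices was constructed in \cite{OA}.

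We prove that the reality of the roots is enough. For a random vector $f$ in $V$, let $\|f\|_E$ be the norm in $E$ of the function $(\omega,j)\mapsto\lambda_j(f(\omega))$. The following estimates hold for martingales in $V$, with constants independent of $h$, of its degree and of the dimension of $V$.

If $1<p_E\le q_E<\infty$, then
\begin{equation}\label{h1}
\Big\|\sum_n\pm\,df_n\Big\|_E\simeq_E\|f\|_E\simeq_E\|f^\sharp\|_E,
\end{equation}
where $f^\sharp$ is a sum of conditionally independent copies of the differences.

If $2<p_E\le q_E<\infty$, then
\begin{equation}\label{h2}
\|f\|_E\simeq_E\max\big\{\|s(f)\|_E,\ \|df\|_E\big\},
\end{equation}
where $s(f)$ is a Gaussian vector with the predictable covariance of $f$, and $\|df\|_E$ is the diagonal norm.

Our second result concerns the norm $\hbar_r(X)$ of the periodic Hilbert transform on $L_r(\T;X)$. If $F$ is a symmetric norm on $\R^d$ and $F(h)$ denotes $V$ with the seminorm $\|\lambda(x)\|_F$, then
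\begin{equation}\label{h3}
\hbar_r(F(h))\le C\,\hbar_r(F)
\end{equation}
with an absolute constant $C$. So the UMD property passes from $F$ to $F(h)$. For unitary ideals, the bound in \cite{HS} is a product of several quantities attached to the underlying space, whereas \eqref{h3} is linear and optimal up to the value of $C$.

For filtrations of matrix algebras, \eqref{h1} and \eqref{h2} contain the boundedness of noncommutative martingale transforms and \eqref{nc}. They also apply to the norms $\|\Psi(x^*x)^{1/2}\|_E$ for maps $\Psi$ that are positive but not completely positive, and to spaces that are not isometric to subspaces of any noncommutative $L_p$-space. Two parts of the operator theory are not fully recovered. We prove the weak type $(1,1)$ inequality only for martingales in the hyperbolicity cone, and our bound for transforms in $L_p$ is the square of the classical one in order of growth.

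By the theorem of Helton and Vinnikov, any \emph{two} vectors of $V$ can be modelled by matrices. This has long been used to transfer inequalities \cite{Gu}, and Song and Zhang \cite{SZ} have studied concentration of independent sums in $V$. A martingale, however, involves arbitrarily many vectors. Our approach is to pass to a conformal martingale $u+iv$. Its eigenvalues depend analytically on it, so they obey the commutative M.~Riesz theorem in any number of variables. What remains is to compare the eigenvalues of $u+iv$ with those of $u$ and $v$ at each point. This involves only two vectors, and follows from Macaev's theorem on triangular truncation.

Subharmonic functions of eigenvalues are a classical tool \cite{Au}, and the passage from conjugate functions to martingale transforms goes back to Bourgain \cite{Bo1} and Garling \cite{Gar}. The closest earlier work is that of Long \cite{Lo}. It finds the exact norm of the Hilbert transform with values in $S_p$ by comparing eigenvalues with Hein\"avaara's measure \cite{He}. We use that measure for a different purpose, in the proof of \eqref{h2}.

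Section~2 contains the background and the auxiliary lemmas. The two main theorems are stated and proved in Section~3. Section~4 gives the weak type estimate, examples and open problems.

\section{Definitions and preliminary results}

\subsection{Hyperbolic polynomials}

Throughout, $V$ is a finite dimensional real vector space and $h$ is a polynomial of degree $d$ on $V$, hyperbolic with respect to $e$. For $z$ in the complexification $V_\C$, we write $\lambda(z)=(\lambda_1(z),\dots,\lambda_d(z))$ for the complex roots of $t\mapsto h(te-z)$, in any order. As an unordered tuple, $\lambda(z)$ is continuous and homogeneous of degree one. For $x\in V$ and a function $\chi$ on $\R$, put
\[
\tr\chi(x)=\sum_{j=1}^d\chi(\lambda_j(x)),\qquad \|x\|_p=\Big(\sum_{j=1}^d|\lambda_j(x)|^p\Big)^{1/p}.
\]
The model case is the determinant on Hermitian matrices, with $e=I$.

\begin{theorem}[Helton--Vinnikov \cite{HV}; see \cite{LPR}]\label{HV}
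For all $x,y\in V$ there are real symmetric $d\times d$ matrices $X,Y$ such that
\[
h(te-ax-by)=\det(tI-aX-bY),\qquad t,a,b\in\C.
\]
\end{theorem}

It follows that $\tr\chi$ is convex on $V$ when $\chi$ is convex. It also follows that $\|\lambda(x)\|_F$ is a seminorm for every \emph{symmetric norm} $F$ on $\R^d$, that is, every norm invariant under permutations and changes of sign.

If $\chi\in C^2(\R)$, then $\tr\chi\in C^2(V)$. Indeed, $\tr\chi$ is a polynomial when $\chi$ is a polynomial. By Theorem~\ref{HV} and the usual formulas for matrices, its first two derivatives at $x$ in a direction $v$ are bounded by $\|v\|_1\sup|\chi'|$ and $\|v\|_2^2\sup|\chi''|$, with suprema over the convex hull of $\lambda(x)$. The claim follows by approximating $\chi$ by polynomials in $C^2$ on compact intervals.

Combining Theorem~\ref{HV} with the main theorem of \cite{He} gives the following.

\begin{theorem}[Hein\"avaara]\label{TJSM}
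For all $x,v\in V$ there is a positive measure $m_{x,v}$ on $\R^2$ with the following property. If $\chi$ is measurable, $\chi(t)/t$ is locally integrable and $H\chi(t)=\int_0^1\chi(rt)\frac{1-r}{r}\,dr$, then
\[
\tr (H\chi)(\alpha x+\beta v)=\int\chi(\alpha a+\beta b)\,dm_{x,v}(a,b),\qquad\alpha,\beta\in\R.
\]
\end{theorem}

Taking $\chi(t)=t^2$, and $\chi=\mathbf 1_{\{|t|>M\}}$ with $M$ large, shows that $m_{x,v}$ has finite second moments and bounded support.

The next lemma is the property of $h$ that we use in more than two variables. We write $\D$ for the open unit disc.

\begin{lemma}\label{roots}
\begin{enumerate}[\rm(i)]
\item Let $Z:\C\to V_\C$ be a polynomial map. There is a finite set $B\subset\C$ such that, for every holomorphic $\theta:\D\to\C\setminus B$, the roots $\lambda(Z(\theta(w)))$ can be enumerated by holomorphic functions $\zeta_1,\dots,\zeta_d$ on $\D$.
\item If $G$ is continuous and subharmonic on $\C$, then $z\mapsto\sum_jG(\lambda_j(z))$ is continuous and plurisubharmonic on $V_\C$.
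\end{enumerate}
\end{lemma}

\begin{proof}
Factor $h(te-Z(w))$ into irreducible polynomials, monic in $t$, and let $B$ be the set of zeros of their discriminants. The roots of each factor form an unramified covering of $\C\setminus B$. Since $\D$ is simply connected, (i) follows.

By (i), the function in (ii) is subharmonic on each complex line outside a finite set. It is continuous, so this set is removable.
\end{proof}

\subsection{Function spaces and modular inequalities}

Let $\mu(u)$ denote the decreasing rearrangement of $|u|$. A Banach function space $E$ on $(0,\infty)$ is \emph{symmetric} if $\mu(u)\le\mu(v)$ and $v\in E$ imply $u\in E$ and $\|u\|_E\le\|v\|_E$. For $u$ on any $\sigma$-finite measure space we put $\|u\|_E=\|\mu(u)\|_E$. With $D_su(t)=u(t/s)$, the Boyd indices are
\[
p_E=\lim_{s\to\infty}\frac{\log s}{\log\|D_s\|},\qquad q_E=\lim_{s\to0^+}\frac{\log s}{\log\|D_s\|}.
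\]
The Fatou property will not be needed.

Fix $1<p<q<\infty$ with $q>2$. Until the end of Subsection~\ref{sub:two}, the constants implicit in $\lesssim$ and $\simeq$ depend only on $p$ and $q$, unless indicated otherwise. Define an even convex function $\phi\in C^2(\R)$ by
\[
\phi(0)=\phi'(0)=0,\qquad \phi''(t)=\min\{|t|^{p-2},|t|^{q-2}\}.
\]
For $0<r\le1$ we have $r^{q-2}\phi''(t)\le\phi''(rt)\le r^{p-2}\phi''(t)$. Hence
\[
\phi(t)\simeq t^2\phi''(t)=\min\{|t|^p,|t|^q\},\qquad \phi(ct)\le c^q\phi(t)\quad(c\ge1).
\]
For a bounded interval $I$ with $\rho(I)=\sup_{t\in I}|t|$, we have $\int_I(|t|/\rho(I))^\alpha\,dt\simeq_\alpha|I|$ whenever $\alpha>-1$. Therefore
\begin{equation}\label{interval}
\int_I\phi''(t)\,dt\simeq|I|\,\phi''(\rho(I)).
\end{equation}

The following form of Boyd's theorem takes the place of interpolation of operators. It requires no decomposition of vectors.

\begin{lemma}\label{boyd}
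Assume that $p<p_E\le q_E<q$. If $\int\phi(u/s)\le A\int\phi(v/s)$ for all $s>0$, then $\|u\|_E\le C\|v\|_E$, where $C$ depends only on $E,p,q,A$.
\end{lemma}

\begin{proof}
We may assume $v\neq0$. For $t>0$ let
\[
s=\Big(\frac1t\int_0^t\mu(v)^p\Big)^{1/p}+\Big(\frac1t\int_t^\infty\mu(v)^q\Big)^{1/q}.
\]
If $s<\infty$, then $\int\phi(v/s)\lesssim t$. So $\{|u|>s\}$ has measure at most $A't$, with $A'=A'(p,q,A)$, and $\mu_{A't}(u)\le s$. Splitting the two integrals dyadically gives
\[
D_{1/A'}\,\mu(u)\le\sum_{k\ge1}2^{-k/p}D_{2^k}\mu(v)+\sum_{k\ge0}2^{k/q}D_{2^{-k}}\mu(v).
\]
By the assumption on the indices, both series converge in $E$ and have norm at most a constant times $\|v\|_E$.
\end{proof}

\begin{lemma}\label{subharmonic}
There is a subharmonic function $G\in C^2(\C)$ of polynomial growth such that $G(0)=0$ and
\[
G(a+ib)\le C\phi(b)-\tfrac12\phi(a),\qquad a,b\in\R,
\]
where $C$ depends only on $p$ and $q$.
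\end{lemma}

\begin{proof}
For a constant $A\ge1$ to be chosen, set
\[
G(a+ib)=\frac1{2A}\int_{-A}^A\phi(a+sb)\,ds-\int_{-1}^1\phi(a+sb)\,ds.
\]
The last integral is at least $2\phi(a)$ by convexity. Convexity and the growth condition also give $\phi(a+sb)\le\frac32\phi(a)+C_A\phi(b)$ for $|s|\le A$. This proves the upper bound.

Put $w(s)=\phi''(a+sb)$. If $J\subset I$ are intervals with $|J|=|I|/4$, then $\rho(J)\le\rho(I)\le7\rho(J)$. By \eqref{interval}, $\int_{A/2}^Aw\ge c\int_{-A}^Aw$ with $c=c(p,q)>0$. Thus the Laplacian of $G$ equals
\[
\frac1{2A}\int_{-A}^A(1+s^2)w(s)\,ds-\int_{-1}^1(1+s^2)w(s)\,ds\ \ge\ \Big(\frac{cA}8-2\Big)\int_{-1}^1w(s)\,ds.
\]
It suffices to take $A=16/c$.
\end{proof}

\subsection{Triangular truncation}

For a matrix $X$, let $(\Delta X)_{jk}=\operatorname{sgn}(k-j)X_{jk}$, and let $\diag X$ be the diagonal part of $X$. Macaev's theorem, with its classical constant (see \cite[Chapter III]{GK}), states that
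\begin{equation}\label{macaev}
\|\Delta X\|_r\le C\frac{r^2}{r-1}\|X\|_r,\qquad1<r<\infty,
\end{equation}
where $C$ is absolute.

\begin{lemma}\label{schur}
Let $x,y\in V$ and $\zeta=\lambda(x+iy)$. There are Hermitian matrices $X,Y$ with eigenvalues $\lambda(x),\lambda(y)$ and diagonals $\Re\zeta,\Im\zeta$ such that
\begin{equation}\label{schurid}
X=\diag X+i\Delta Y,\qquad Y=\diag Y-i\Delta X.
\end{equation}
Consequently,
\begin{equation}\label{pointwise}
\sum_j\phi(\Im\zeta_j)\le\tr\phi(y),\qquad\tr\phi(x)\lesssim\sum_j\phi(\Re\zeta_j)+\tr\phi(y).
\end{equation}
\end{lemma}

\begin{proof}
Take $X,Y$ from Theorem~\ref{HV}, and conjugate them by a unitary that makes $X+iY$ upper triangular. The diagonal of $X+iY$ is then $\zeta$. For $j>k$ we have $X_{jk}=-iY_{jk}$, and hence $X_{kj}=iY_{kj}$. This is \eqref{schurid}.

The first inequality in \eqref{pointwise} holds because the diagonal of a Hermitian matrix is majorized by its eigenvalues. For the second, note that $\tr\phi(A+B)\lesssim\tr\phi(A)+\tr\phi(B)$ for Hermitian $A,B$, by convexity. Write $Y=Y_0+Y_1$ with $Y_0=Y\mathbf 1_{\{|Y|>1\}}$. By \eqref{macaev},
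\[
\tr\phi(i\Delta Y)\lesssim\|\Delta Y_0\|_p^p+\|\Delta Y_1\|_q^q\lesssim\|Y_0\|_p^p+\|Y_1\|_q^q\simeq\tr\phi(Y).
\]
Now apply the first identity in \eqref{schurid}.
\end{proof}

\subsection{Martingales}

Let $(\F_n)_{0\le n\le N}$ be a filtration on a probability space $(\Omega,P)$, and write $\E_n=\E[\,\cdot\,|\F_n]$. We consider bounded martingales $f=(f_n)_{0\le n\le N}$ with values in $V$. Unless stated otherwise $f_0=0$, and we identify $f$ with $f_N$. No constant will depend on $N$ or on the bound.

For a random vector $u$ in $V$, we define $\|u\|_E$ as the norm of $(\omega,j)\mapsto\lambda_j(u(\omega))$ on $\Omega\times\{1,\dots,d\}$, with counting measure on the second factor. The \emph{diagonal norm} $\|df\|_E$ is the norm of $(\omega,j,n)\mapsto\lambda_j(df_n(\omega))$.

Let $\kappa_n(\omega,\cdot)$ be the conditional law of $df_n$ given $\F_{n-1}$. Equip $\Omega\times V^N$ with the measure $P(d\omega)\prod_n\kappa_n(\omega,d\xi_n)$. The \emph{decoupled version} of $f$ is $f^\sharp=\sum_n\xi_n$.

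The \emph{conditioned square function} $s(f)$ is a random vector in $V$, defined on an extension of $\Omega$. Given $\omega$, it is centered Gaussian with covariance
\[
\sum_n\E_{n-1}(df_n\otimes df_n)(\omega).
\]
When $V=\R$, this is the usual conditioned square function multiplied by an independent standard Gaussian variable. The laws of $f^\sharp$ and $s(f)$ are determined by predictable quantities.

\section{Burkholder's inequalities for hyperbolic polynomials}

We can now state the main result.

\begin{theorem}\label{main}
Let $E$ be a symmetric Banach function space on $(0,\infty)$ with $1<p_E\le q_E<\infty$. The following hold for every hyperbolic polynomial $h$ on $V$ and every martingale $f$ in $V$, with constants depending only on $E$.
\begin{enumerate}[\rm(i)]
\item If $(\epsilon_n)$ is a real predictable sequence with $|\epsilon_n|\le1$, then
\[
\Big\|\sum_n\epsilon_n\,df_n\Big\|_E\lesssim_E\|f\|_E.
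\]
\item $\|f\|_E\simeq_E\|f^\sharp\|_E$.
\item If $p_E>2$, then $\|f\|_E\simeq_E\max\{\|s(f)\|_E,\|df\|_E\}$.
\end{enumerate}
\end{theorem}

Choose $1<p<p_E$ and $q>\max\{q_E,2\}$, with $p>2$ in case (iii). We may apply any inequality for martingales to $f/s$. By Lemma~\ref{boyd}, it is therefore enough to prove
\begin{align}
\E\tr\phi\Big(\sum_n\epsilon_n\,df_n\Big)&\lesssim\E\tr\phi(f),\label{m1}\\
\E\tr\phi(f)&\simeq\E\tr\phi(f^\sharp),\label{m2}\\
\E\tr\phi(f)&\simeq\E\tr\phi(s(f))+\sum_n\E\tr\phi(df_n)\qquad(p>2).\label{m3}
\end{align}
The proof has four parts. Part~I is the M.~Riesz theorem for $h$, and Part~II deduces \eqref{m1} and \eqref{m2} from it. Parts~III and~IV give the two directions of \eqref{m3}.

\subsection{The case $1<p_E\le q_E<\infty$}\

\medskip
\noindent{\bf Part I.} We begin with conjugate martingales. Below, $|\cdot|$ is any Euclidean norm on $V$.

\begin{proposition}\label{riesz}
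Let $(W,W')$ be a standard planar Brownian motion with respect to some filtration. Let $k$ be a predictable process in $V$ such that $\int_0^N|k_t|^2dt$ has moments of all orders. Then $u=\int_0^Nk\,dW$ and $v=\int_0^Nk\,dW'$ satisfy
\[
\E\tr\phi(u)\simeq\E\tr\phi(v).
\]
\end{proposition}

\begin{proof}
Take $G$ from Lemma~\ref{subharmonic} and put $R(z)=\sum_jG(\lambda_j(z))$. By Lemma~\ref{roots}, $R$ is continuous and plurisubharmonic on $V_\C$. It has polynomial growth, and $R(0)=0$. Let $R_\delta$ be its convolution with a nonnegative smooth approximate identity of compact support.

Set $Z_t=\int_0^tk\,dW+i\int_0^tk\,dW'$. In It\^o's formula, the drift of $R_\delta(Z_t)$ is
\[
\tfrac12\big(D^2R_\delta(Z_t)[k_t,k_t]+D^2R_\delta(Z_t)[ik_t,ik_t]\big)\ge0.
\]
The moment assumption makes the stochastic integral a true martingale, so $\E R_\delta(Z_N)\ge R_\delta(0)$. Letting $\delta\to0$ gives $\E R(u+iv)\ge0$. With $\zeta=\lambda(u+iv)$, the upper bound for $G$ yields
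\[
\E\sum_j\phi(\Re\zeta_j)\lesssim\E\sum_j\phi(\Im\zeta_j).
\]
Using both inequalities in \eqref{pointwise}, we get
\[
\E\tr\phi(u)\lesssim\E\sum_j\phi(\Re\zeta_j)+\E\tr\phi(v)\lesssim\E\tr\phi(v).
\]
The reverse inequality follows by exchanging $W$ and $W'$.
\end{proof}

\noindent{\bf Part II.} We prove \eqref{m1}. Choose finite $\sigma$-fields $\F_n^m\subset\F_n$, increasing in $n$ and in $m$, such that $df_n$ and $\epsilon_{n+1}$ are measurable with respect to $\bigvee_m\F_n^m$. The variables $\E[df_n|\F_n^m]$ are martingale differences for $(\F_n^m)_n$. They converge boundedly almost surely to $df_n$, and $\E[\epsilon_n|\F^m_{n-1}]$ converges to $\epsilon_n$ in the same way. So we may assume that $\Omega$ is finite. By conditioning we may take $\F_0$ trivial. Since $\tr\phi$ is convex, we may also assume $\epsilon_n=\pm1$.

Realize the filtration on the space of a Brownian motion $W$: use $W_n-W_{n-1}$ to select an atom of $\F_n$ inside the current atom of $\F_{n-1}$, with the correct conditional probabilities. The martingale representation theorem gives $f_n=\int_0^nk\,dW$ with $k$ predictable. Since $f$ is bounded, $\int_0^N|k_t|^2dt$ has moments of all orders.

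Put $\epsilon(t)=\epsilon_n$ on $(n-1,n]$ and $W^\epsilon=\int\epsilon\,dW$. Let $W'$ be an independent Brownian motion. Both $(W,W')$ and $(W^\epsilon,W')$ are planar Brownian motions, and $\sum_n\epsilon_ndf_n=\int_0^Nk\,dW^\epsilon$. Two applications of Proposition~\ref{riesz} give
\[
\E\tr\phi\Big(\sum_n\epsilon_n\,df_n\Big)\simeq\E\tr\phi\Big(\int_0^Nk\,dW'\Big)\simeq\E\tr\phi(f).
\]

For \eqref{m2} we use the standard decoupling argument (see \cite{Mc}). Let $\mathcal G_n=\F_n\vee\sigma(\xi_1,\dots,\xi_n)$. Given $\mathcal G_{n-1}$, the vectors $df_n$ and $\xi_n$ are independent, with the same centered law $\kappa_n$. Hence
\[
r_{2n-1}=\tfrac12(df_n+\xi_n),\qquad r_{2n}=\tfrac12(df_n-\xi_n)
\]
are martingale differences for the filtration obtained by inserting $\mathcal G_{n-1}\vee\sigma(df_n+\xi_n)$ between $\mathcal G_{n-1}$ and $\mathcal G_n$. Their sum is $f$, and their sum with alternating signs is $f^\sharp$. Applying \eqref{m1} in both directions proves \eqref{m2}.\qed

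\subsection{The case $2<p_E\le q_E<\infty$}\label{sub:two}

Now $p>2$, so $\phi''(t)$ increases with $|t|$. Let $T=\tr(H\phi)$, with $H$ as in Theorem~\ref{TJSM}. Since $(H\phi)''(t)=\int_0^1\phi''(rt)\,r(1-r)\,dr$, the function $T$ is convex and of class $C^2$. Its derivatives have polynomial growth, and $T\simeq\tr\phi$.

\begin{lemma}\label{twopoint}
For $x,v\in V$ and $\delta>0$,
\begin{align}
T(v)&\lesssim T(x+v)-T(x)-DT(x)v,\label{t1}\\
\big(DT(x+v)-DT(x)\big)v&\lesssim D^2T(x)[v,v]+T(v),\label{t2}\\
D^2T(x)[v,v]&\le\delta\,T(x)+C_\delta T(v),\label{t3}
\end{align}
where $C_\delta$ depends only on $\delta,p,q$.
\end{lemma}

\begin{proof}
We have $T(\alpha x+\beta v)=\int\phi(\alpha a+\beta b)\,dm_{x,v}$. We may differentiate twice under the integral, because $m_{x,v}$ has bounded support and finite second moments. So it suffices to check the three inequalities for the scalar function $\phi$, with $a,b$ in place of $x,v$.

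Let $I$ be the interval between $a$ and $a+b/2$. Then $\phi(a+b)-\phi(a)-\phi'(a)b\ge\frac{|b|}2\int_I\phi''$, and $\rho(I)\ge|b|/4$. Thus \eqref{interval} gives \eqref{t1}. Inequality \eqref{t2} follows from $\phi''(a+\theta b)\lesssim\phi''(a)+\phi''(b)$ for $0\le\theta\le1$.

For \eqref{t3}, let $0<\eta<1$. If $|b|\le\eta|a|$, then $\phi''(a)b^2\lesssim\eta^2\phi(a)$. Otherwise $\phi''(a)b^2\le\phi''(b/\eta)b^2\lesssim\eta^{2-q}\phi(b)$.
\end{proof}

By \eqref{m2}, we may replace $f$ by $f^\sharp$ in \eqref{m3}. Note that $\xi_n$ has the same law as $df_n$. After conditioning on $\omega$, it remains to show the following. Let $\xi_1,\dots,\xi_N$ be independent, bounded, centered vectors in $V$, let $S=\sum_n\xi_n$, and let $\Gamma$ be a centered Gaussian vector with the covariance of $S$. Then
\begin{equation}\label{rosenthal}
\E T(S)\simeq\E T(\Gamma)+\sum_n\E T(\xi_n).
\end{equation}
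We take $\Gamma$ independent of everything else, and write $\Gamma=\sum_i\gamma_iv_i$ with independent standard Gaussian variables $\gamma_i$. Since $D^2T(z)$ is a quadratic form, for each $z\in V$ we have
\begin{equation}\label{cov}
\begin{aligned}
\sum_iD^2T(z)[v_i,v_i]&=\E D^2T(z)[\Gamma,\Gamma]=\E D^2T(z)[S,S]\\
&=\sum_n\E D^2T(z)[\xi_n,\xi_n].
\end{aligned}
\end{equation}
We also use $T(z)\le DT(z)z$, which follows from convexity.

\medskip
\noindent{\bf Part III.} We prove the lower estimate for $\E T(S)$. Apply \eqref{t1} with $x=\xi_1+\dots+\xi_{n-1}$ and $v=\xi_n$, take expectations and sum over $n$. This gives $\sum_n\E T(\xi_n)\lesssim\E T(S)$. Next, Gaussian integration by parts, \eqref{cov} and \eqref{t3} give
\begin{align*}
\E T(\Gamma)\le\E\,DT(\Gamma)\Gamma&=\sum_i\E D^2T(\Gamma)[v_i,v_i]\\
&=\E D^2T(\Gamma)[S,S]\le\tfrac12\E T(\Gamma)+C\,\E T(S).
\end{align*}
Hence $\E T(\Gamma)\lesssim\E T(S)$.\qed

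\medskip
\noindent{\bf Part IV.} For the upper estimate we pass to the accompanying compound Poisson vector
\[
\Pi=\sum_n\sum_{k=1}^{\nu_n}\xi_{n,k}.
\]
Here the $\nu_n$ are Poisson variables of mean one, the $\xi_{n,k}$ are copies of $\xi_n$, and all these variables are independent of each other and of the $\xi_n$. The conditional expectation of $\Pi$ given $(\xi_{n,1})_n$ is $P(\nu_1\ge1)\sum_n\xi_{n,1}$. By Jensen's inequality, $\E T(S)\lesssim\E T(\Pi)$.

The identity $k\,P(\nu_n=k)=P(\nu_n=k-1)$ gives
\[
\E\,DT(\Pi)\Pi=\sum_n\E\,DT(\Pi+\xi_n)\xi_n.
\]
Moreover $\E\,DT(\Pi)\xi_n=0$. By \eqref{t2} and \eqref{cov},
\[
\E T(\Pi)\le\sum_n\E\big(DT(\Pi+\xi_n)-DT(\Pi)\big)\xi_n\lesssim\E D^2T(\Pi)[\Gamma,\Gamma]+\sum_n\E T(\xi_n).
\]
Apply \eqref{t3} with a small $\delta$, and absorb the finite term $\delta\,\E T(\Pi)$ into the left side. This proves \eqref{rosenthal} and completes the proof of Theorem~\ref{main}.\qed

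\medskip

In $L_p$ the Gaussian vector can be eliminated. For $2<p<\infty$ put $T_p(x)=\|x\|_p^p$ and
\[
\sigma_p(f)^2=\frac1{p(p-1)}\sup_{\|x\|_p\le1}\sum_n\E_{n-1}D^2T_p(x)[df_n,df_n].
\]

\begin{corollary}\label{explicit}
For $2<p<\infty$,
\[
\E\|f\|_p^p\simeq_p\E\,\sigma_p(f)^p+\sum_n\E\|df_n\|_p^p.
\]
\end{corollary}

\begin{proof}
Fix $\omega$, let $\Gamma$ have the conditional law of $s(f)$, and let $\sigma=\sigma_p(f)(\omega)$. By Theorem~\ref{TJSM} and H\"older's inequality, $D^2T_p(x)[v,v]\le p(p-1)\|x\|_p^{p-2}\|v\|_p^2$. Hence $\sigma^2\le\E\|\Gamma\|_p^2$. Integration by parts as in Part~III gives $\E\|\Gamma\|_p^p\le(p-1)\sigma^2\,\E\|\Gamma\|_p^{p-2}$. Thus
\[
\sigma\le(\E\|\Gamma\|_p^p)^{1/p}\le\sqrt{p-1}\,\sigma,
\]
and Theorem~\ref{main}(iii) applies with $E=L_p$.
\end{proof}

\subsection{The UMD property}

So far the norm was taken jointly in $\omega$ and $j$. We now turn to Bochner norms. For a real seminormed space $X$ and $1<r<\infty$, let $\hbar_r(X)$ be the best constant in
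\[
\|\tilde u\|_{L_r(\T;X)}\le\hbar_r(X)\,\|u\|_{L_r(\T;X)},
\]
where $u$ is a trigonometric polynomial and $\tilde u$ is its conjugate function. Let $\beta_r(X)$ be the UMD constant. The theorems of Bourgain and Burkholder give $\beta_r\le C\hbar_r^2$ and $\hbar_r\le C\beta_r^2$; see \cite[Chapter 5]{HNVW}. In this subsection all constants are absolute.

\begin{theorem}\label{umd}
For every symmetric norm $F$ on $\R^d$, every hyperbolic polynomial $h$ of degree $d$ and every $1<r<\infty$,
\[
\hbar_r(F(h))\le C\,\hbar_r(F),\qquad\beta_r(F(h))\le C\,\hbar_r(F)^2.
\]
\end{theorem}

We first estimate the triangular truncation. A pointwise version of the first half of the next proof is in \cite{STZ}. For a matrix $X$, we write $\|X\|_F$ for the $F$-norm of its singular values.

\begin{lemma}\label{trunc}
For Hermitian $d\times d$ matrices, $\|\Delta X\|_F\le C\,\hbar_r(F)\|X\|_F$.
\end{lemma}

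\begin{proof}
Let $\alpha_1\ge\dots\ge\alpha_d$ be the singular values of $X$, let $\alpha_{d+1}=0$, and put $(S\alpha)_n=\sum_{k=1}^d\alpha_k/(n+k)$. Write $X=\sum_m(\alpha_m-\alpha_{m+1})U_m$, where $U_m$ is a partial isometry of rank $m$.

Let $\|\cdot\|_{(n)}$ be the sum of the $n$ largest singular values. By \eqref{macaev}, for every $1<s<\infty$,
\[
\|\Delta U_m\|_{(n)}\le C\frac{s^2}{s-1}\,n^{1-1/s}m^{1/s}.
\]
Choose $s=2+\log(m/n)$ if $m\ge n$, and $s'=2+\log(n/m)$ if $m<n$, where $s'$ is the conjugate exponent. Then
\[
\|\Delta U_m\|_{(n)}\lesssim\min\{m,n\}\Big(1+\Big|\log\frac mn\Big|\Big)\lesssim\sum_{j\le n}\sum_{k\le m}\frac1{j+k}.
\]
Summing over $m$ gives $\|\Delta X\|_{(n)}\lesssim\sum_{j\le n}(S\alpha)_j$. By Ky Fan's dominance theorem, $\|\Delta X\|_F\lesssim\|S\alpha\|_F$.

It remains to show that $\|S\alpha\|_F\lesssim\hbar_r(F)\|\alpha\|_F$. Since $\hbar_r(F)\ge1$, we may assume $d\ge8$. Let $m=\lfloor d/8\rfloor$ and $I_k=[2\pi(k-1)/d,\,2\pi k/d)$, and set
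\[
u=\sum_{k\le m}\alpha_k\mathbf 1_{I_k},\qquad U(t)=\big(u(t-2\pi n/d)\big)_{n=1}^d.
\]
Then $\|U(t)\|_F\le\|\alpha\|_F$ for all $t$, and $\|\tilde U(t)\|_F$ has period $2\pi/d$. So there is $t$ in the interior of $I_1$ with $\|\tilde U(t)\|_F\le\hbar_r(F)\|\alpha\|_F$.

For $n,k\le m$ and $t'\in I_k$, the number $t'-(t-2\pi n/d)$ lies in $(0,2\pi(n+k)/d]$, which is contained in $(0,\pi/2]$. Since $\cot(s/2)\ge1/s$ on that interval,
\[
|\tilde u(t-2\pi n/d)|\ge\frac1{2\pi}\sum_{k\le m}\frac{\alpha_k}{n+k},\qquad 1\le n\le m.
\]
Finally, $\alpha_k/(n+k)$ decreases in both indices and $d\le16m$. Hence $\|S\alpha\|_F\le16^2\cdot2\pi\,\|\tilde U(t)\|_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{umd}]
Put $\hbar=\hbar_r(F)$. Let $u$ be a trigonometric polynomial with values in $V$. At the cost of a factor $2$, assume that it has mean zero. Then $u+i\tilde u$ is the restriction to $\T$ of a polynomial $Z:\C\to V_\C$ with $Z(0)=0$. We claim that
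\begin{equation}\label{claim}
\big\|\Im\lambda(Z)\big\|_{L_r(\T;F)}\le\hbar\,\big\|\Re\lambda(Z)\big\|_{L_r(\T;F)}.
\end{equation}
Neither side depends on how the roots are ordered.

Take $B$ from Lemma~\ref{roots} and $w_0\in\D\setminus B$. Let $\theta:\D\to\D\setminus B$ be a universal covering map with $\theta(0)=w_0$. A radial limit of a covering map cannot lie in its range. Also, a nonconstant bounded analytic function has a prescribed radial limit only on a null set. Hence $\theta$ is an inner function, and its boundary values are distributed according to the Poisson measure $P_{w_0}$.

By Lemma~\ref{roots}, $\lambda(Z\circ\theta)$ is enumerated by a bounded holomorphic function $\zeta:\D\to\C^d$. By continuity of the roots, the same holds for the boundary values. The conjugate function of $\Re\zeta$ is $\Im\zeta-\Im\zeta(0)$. Therefore
\begin{multline*}
\Big(\int_\T\|\Im\lambda(Z)\|_F^r\,dP_{w_0}\Big)^{1/r}\\
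\le\hbar\Big(\int_\T\|\Re\lambda(Z)\|_F^r\,dP_{w_0}\Big)^{1/r}+\|\Im\lambda(Z(w_0))\|_F.
\end{multline*}
Letting $w_0\to0$ proves \eqref{claim}.

At each point of $\T$, apply Lemma~\ref{schur} to $x=u$ and $y=\tilde u$. The first assertion of that lemma gives $\|\Re\lambda(Z)\|_F\le\|\lambda(u)\|_F$. The second identity in \eqref{schurid} and Lemma~\ref{trunc} give
\[
\|\lambda(\tilde u)\|_F\le\|\Im\lambda(Z)\|_F+C\hbar\,\|\lambda(u)\|_F.
\]
Together with \eqref{claim}, these inequalities prove the first estimate. The second follows from $\beta_r\le C\hbar_r^2$.
\end{proof}

Now take $h=\det$ and split a matrix into its real and imaginary parts. Since $F$ sits on the diagonal, approximation by finite matrices gives the following.

\begin{corollary}
For a separable symmetric sequence space $F$ and its unitary ideal $S_F$,
\[
\hbar_r(F)\le\hbar_r(S_F)\le C\,\hbar_r(F).
\]
\end{corollary}

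\section{Further remarks}

We start with the endpoint $p=1$. Let $K=\{x\in V:\lambda_j(x)\ge0\text{ for all }j\}$ be the hyperbolicity cone. G\aa rding \cite{Ga} proved that $K$ is convex and that $h/h(a)$ is hyperbolic with respect to every interior point $a$ of $K$. The freedom to move the base point gives a Bellman function.

\begin{proposition}\label{weak}
Let $f$ be a martingale with values in $K$, with $f_0$ arbitrary. Let $g=\sum_{n=1}^N\epsilon_ndf_n$, where $(\epsilon_n)$ is predictable and $|\epsilon_n|\le1$. Then
\[
t\,\E\,\#\{j:|\lambda_j(g)|\ge t\}\le9\,\E\|f_N\|_1,\qquad t>0.
\]
\end{proposition}

\begin{proof}
By scaling we may take $t=1$. For $a$ in the interior of $K$ and $y\in V$, set
\[
U(a,y)=\log|h(a+iy)|+2\log h(a).
\]
Let $k\in V$ and $|\epsilon|\le1$. Theorem~\ref{HV}, with base point $a$, gives symmetric matrices $Y,L$ such that, for small $s$,
\begin{multline*}
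U(a+sk,\,y+\epsilon sk)=3\log h(a)+2\log\det(I+sL)\\
+\log\big|\det\big(I+iY+s(1+i\epsilon)L\big)\big|.
\end{multline*}
The matrix $R=(I+iY)^{-1}$ is a contraction. So the second derivative at $s=0$ is
\[
-2\tr L^2-\Re\big[(1+i\epsilon)^2\tr(RLRL)\big]\le(\epsilon^2-1)\tr L^2\le0.
\]
Thus $U$ is concave in every direction $(k,\epsilon k)$. It follows that $U(e+f_n,g_n)$ is a supermartingale, where $g_n$ denotes the partial sum. Since $\sum_j\lambda_j$ is linear,
\[
\E\,U(e+f_N,g)\le3\,\E\log h(e+f_0)\le3\,\E\|f_0\|_1=3\,\E\|f_N\|_1.
\]

For Hermitian matrices $X\ge0$ and $Y$, the function $\log|\det(I+sX+iY)|$ increases for $s\ge0$. Indeed, its derivative is $\Re\tr[X(I+sX+iY)^{-1}]\ge0$. By Theorem~\ref{HV}, and since $h(e+f_N)\ge1$,
\[
U(e+f_N,g)\ge\log|h(e+ig)|=\tfrac12\sum_j\log\big(1+\lambda_j(g)^2\big).
\]
The result follows, as $6/\log2<9$.
\end{proof}

Next we explain how noncommutative filtrations fit into our setting, by the familiar device of averaging over commutants.

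\begin{remark}
Let $\M_0\subset\dots\subset\M_N$ be unital $*$-subalgebras of the $d\times d$ matrices, with conditional expectations $\mathcal E_n$. Let $x$ be a Hermitian martingale with $x_0=0$. Let $u_0,\dots,u_{N-1}$ be independent, with $u_k$ Haar distributed on the unitary group of the commutant of $\M_k$. Put $U=u_0\cdots u_{N-1}$.

Then $df_n=U\,dx_n\,U^*$ depends only on $u_0,\dots,u_{n-1}$. These are classical martingale differences, and
\[
\E_{n-1}(df_n^2)=U\,\mathcal E_{n-1}(dx_n^2)\,U^*.
\]
So Theorem~\ref{main}(i) contains the boundedness of noncommutative martingale transforms in matrix algebras. Theorem~\ref{main}(iii), with the Khintchine inequality in $E$ \cite{DPPS}, gives \eqref{nc} for these algebras. Proposition~\ref{weak}, applied to the positive and negative parts of $f_N$, gives the weak type inequality of \cite{Ra} for them.
\end{remark}

Here is a class of examples that is close to operator algebras but lies outside them. Let $Q$ be a quadratic map from a real vector space $V_0$ to the positive semidefinite $m\times m$ matrices. The polynomial
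\[
h_Q(t,y)=\det\big(t^2I-Q(y)\big)
\]
is hyperbolic on $\R\times V_0$ with respect to $(1,0)$. The eigenvalues of $(0,y)$ are those of $\pm Q(y)^{1/2}$. Hence Theorems~\ref{main} and~\ref{umd} apply to the symmetric norms of $Q(y)^{1/2}$.

In particular, we may take $Q(y)=\Psi(y^*y)$ for any positive linear map $\Psi$ between matrix algebras. When $\Psi$ is completely positive, such conditioned norms are studied by writing $Q(y)=J(y)^*J(y)$ with $J$ linear, as in \cite{RW}. In general there is no such $J$, and the spaces are new.

\begin{proposition}\label{choi}
There is a hyperbolic polynomial of degree $6$ on $\R^7$ such that $(\R^7,\|\cdot\|_4)$ admits no real linear isometry into $L_4(\M,\tau)$, for any semifinite $\M$.
\end{proposition}

\begin{proof}
Choi \cite{Ch} found a nonnegative biquadratic form $\langle C(y)z,z\rangle$ on $\R^3\times\R^3$ that is not a sum of squares of bilinear forms. Take $Q(y,z)=C(y)+zz^{\mathsf T}$. The coefficient of $s^2$ in $\|(0,y,sz)\|_4^4=2\tr Q(y,sz)^2$ is $4\langle C(y)z,z\rangle$.

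Suppose that an isometry sends $(0,y,0)$ to $A$ and $(0,0,z)$ to $B$. The coefficient of $s^2$ in $\|A+sB\|_4^4$ is
\[
\|A^*B+B^*A\|_2^2+2\|AB^*\|_2^2.
\]
This is a sum of squares of bilinear forms in $(y,z)$, a contradiction.
\end{proof}

For $q_E<2$, Theorem~\ref{main}(ii) cannot be replaced by an infimum over decompositions in $V$, as in \cite{RW}. This fails even for products of linear forms.

\begin{remark}
Let $1<p<r<2$. Embed $\ell_r^m$ into some $\ell_p^l$ with distortion at most $2$. Let $V\subset\R^{2l}$ be spanned by $e=(1,\dots,1)$ and the vectors $(w,-w)$ with $w$ in the image, and let $h$ be the product of the coordinates. The projection along $e$ is contractive, so it is enough to consider decompositions in $\ell_r^m$.

Let $X_j$ be independent symmetric variables with values in $\{0,\pm1\}$ and $\E X_j^2=\eta$. Put $M=m\eta$ and $df_j=X_je_j$, where $(e_j)$ is the unit vector basis. Then $\|f\|_{L_p(\ell_r)}\le M^{1/r}$. Suppose $f=y+w$ with $y,w$ martingales. Multiply the $j$th coordinate of $df_j$ by $X_j$, take expectations and sum over $j$. The conditional Cauchy--Schwarz inequality and H\"older's inequality give
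\[
M\le C\eta^{1/2}m^{1/r'}\|s(y)\|_{L_p(\ell_r)}+M^{1/p'}\Big(\sum_j\E\|dw_j\|_r^p\Big)^{1/p}.
\]
So the infimum is at least a constant times $M^{1/r}\min\{\eta^{1/r'-1/2},\,M^{1/p-1/r}\}$. The minimum tends to infinity as $\eta\to0$ and $M\to\infty$.
\end{remark}

We end with two questions. Theorem~\ref{umd} gives $\beta_p(\ell_p^d(h))\le Cp^4/(p-1)^2$, while the order for matrices is $p^2/(p-1)$ by \cite{Ra}. Proposition~\ref{weak} does not close this gap, because a vector of $V$ need not be a difference of two elements of $K$ of comparable norm.

\begin{problem}
Are martingale transforms of weak type $(1,1)$ for all martingales in $V$, with a constant independent of $h$? Is $\beta_p(\ell_p^d(h))\le Cp^2/(p-1)$?
\end{problem}

Proposition~\ref{choi} is an isometric statement, and we do not know its isomorphic counterpart.

\begin{problem}
Fix $1<p<\infty$ with $p\ne2$. Do the spaces $\ell_p^d(h)$ embed into noncommutative $L_p$-spaces with distortion bounded independently of $h$?
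\end{problem}

\end{document}
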